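\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of entropy power stability in compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,Y$ be independent random variables in a compact abelian group
that is connected or has prime order. Gavalakis, Kontoyiannis, Sriramu
and Wagner recently proved stability estimates for the inequality
$h(X+Y)\geq\frac12h(X)+\frac12h(Y)$ and, on connected groups, for
$h(X+Y)\geq\max\{h(X),h(Y)\}$. We give a short, elementary proof of
both. Near equality in the first, Pinsker's inequality prevents the
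total variation distance between $X$ and any translate of $X$ from
being close to $1/2$. On a connected group this distance must then
always be small, and the classical contraction bound in terms of
Dobrushin's coefficient completes the proof. Neither Kneser's theorem
nor harmonic analysis is needed. On connected groups the resulting
estimate is linear in the deficit, with the best possible leading
constant, and it gives faster entropic convergence rates for random
walks.
\end{abstract}

\section{Introduction}

\subsection{The Entropy Power Inequality and its stability}

For independent real random variables $X,Y$, the Entropy Power
Inequality (EPI) of Shannon and Stam~\cite{shannon,stam} says that
differential entropy satisfies
$$h(X+Y)\geq\frac12h(X)+\frac12h(Y)+\frac12\log 2,$$
and the extremizers are Gaussian. All logarithms in this paper are
natural. A \emph{stability} result, or \emph{entropy jump}, bounds the
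distance from the extremizers in terms of the gap between the two
sides. On the line, such bounds in relative entropy are known under
spectral gap or log-concavity hypotheses~\cite{bbn,em}, and they can
fail in general~\cite{cfp}.

\subsection{EPIs on discrete and compact groups}

On a discrete abelian group, the Shannon entropy $H$ satisfies
$H(X+Y)\geq\frac12H(X)+\frac12H(Y)$, and the extremizers are uniform on
cosets of a finite subgroup~\cite{tao10}. Green, Manners and
Tao~\cite[Proposition~1.3]{gmt} proved that, when the gap is small, $X$
and $Y$ are close to such a law in entropic Ruzsa distance, with a
bound linear in the gap.

Now let $G$ be a compact metrizable abelian group with Haar probability
measure $\mu$, and let $U_G$ have law $\mu$. If $X$ has density $f$
with respect to $\mu$, set $h(X):=-\int f\log f\,d\mu$; if it has no
density, set $h(X):=-\infty$. We abbreviate the relative entropy from
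the uniform law as
$$D(X):=D(X\|U_G)=-h(X)\geq0.$$
When $G$ is finite, $H(X)=h(X)-\log\mu(\{0\})$. For independent $X,Y$
with finite entropies, the \emph{deficit} is
$$\delta:=h(X+Y)-\frac12h(X)-\frac12h(Y)\geq 0.$$

The main theorem of Gavalakis, Kontoyiannis, Sriramu and
Wagner~\cite[Theorem~1.2]{gksw} provides absolute constants
$C_1,C_2,C_3>0$ with the following properties. If $G$ is connected and
$\delta\leq C_1$, then
\begin{equation}\label{eq:old1}
\max\{D(X),D(Y)\}\leq C_2\sqrt{\delta}\log(1/\delta).
\end{equation}
If $G$ is finite with no subgroups other than $\{0\}$ and $G$, and
$\delta\leq C_1$, then either~\eqref{eq:old1} holds or
\begin{equation}\label{eq:old2}
\max\{H(X),H(Y)\}\leq C_3\sqrt{\delta}\log(1/\delta).
\end{equation}
They also show~\cite[Theorem~1.4]{gksw} that, if $G$ is connected,
$h(Y)\geq h(X)$ and $h(Y)>-\infty$, then
\begin{equation}\label{eq:old3}
h(X+Y)-h(Y)\geq
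\min\Big\{\frac14,\frac{(1-\eta_s)^2}{8+16\eta_s/s}\Big\}D(Y),
\end{equation}
where $s=e^{6h(X)-2}$ and $\eta_s=(\sin(\pi s)/(\pi s))^2$.

Their proof of~\eqref{eq:old1} and~\eqref{eq:old2} carries over to
compact groups a construction from~\cite{gmt} of a set with small
difference set. This uses a strengthened Ruzsa triangle inequality, a
smoothing argument and a measurable selection theorem. Kneser's
theorem~\cite{kneser} is then applied to that set. The proof
of~\eqref{eq:old3} rests on a bound for Fourier coefficients and an
interpolation between relative entropy and $\chi^2$ divergence.

Since then, these entropy jumps have been applied to
polarization~\cite{sgkw}, and reverse inequalities have been studied
in~\cite{shiu}. On the circle, Kesal~\cite{kesal} has used
rearrangement and heat flow to obtain bounds that are asymptotically
sharp when $X$ and $Y$ are far from uniform.

\subsection{Main results: Stability from translates}

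Our purpose is to derive \eqref{eq:old1}--\eqref{eq:old3} from a single
elementary inequality. Write $H_2(p)=-p\log p-(1-p)\log(1-p)$.

\begin{theorem}[Stability of the EPI]\label{thm:main}
Let $X,Y$ be independent random variables with finite entropies on a
compact metrizable abelian group $G$, and let $\delta$ be their deficit.
\begin{itemize}
\item[$(i)$] If $G$ is connected and $\delta<1/32$, then
\begin{equation}\label{eq:main}
D(X)+D(Y)\leq\frac{2\delta}{1-\sqrt{8\delta}}\leq4\delta.
\end{equation}
\item[$(ii)$] If $G$ is finite with no subgroups other than $\{0\}$ and
$G$, and $\delta<1/72$, then either~\eqref{eq:main} holds or
\begin{equation}\label{eq:det}
\max\{H(X),H(Y)\}\leq4\delta+2H_2(3\sqrt{\delta}).
\end{equation}
\end{itemize}
\end{theorem}

This contains~\eqref{eq:old1} and~\eqref{eq:old2}, with $C_1=1/100$,
$C_2=1$ and $C_3=4$. Indeed, for $0<\delta\leq1/100$ we have
$4\delta\leq\sqrt\delta\log(1/\delta)$, and $H_2(p)\leq p\log(e/p)$
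gives $2H_2(3\sqrt\delta)\leq3\sqrt\delta\log(1/\delta)$. Taking
$\delta=0$ recovers the description of the equality cases
in~\cite[Theorem~1.1]{gksw}.

The bound~\eqref{eq:main} is sharp to first order as $\delta\to0$,
because $D(X)+D(Y)=2\delta+2D(X+Y)\geq2\delta$ always. Part~$(i)$ also
shows that $\delta\geq\min\{\frac1{32},\frac14D(X)+\frac14D(Y)\}$ on
every connected group, which improves the entropy jump
of~\cite[Theorem~2.10]{gksw}. For finite groups, a linear bound is
already available from the longer argument in~\cite[Section~5]{gmt}, so
in part~$(ii)$ our contribution is the proof.

\begin{theorem}[Stability of the maximal EPI]\label{thm:max}
Let $X,Y$ be independent random variables on a connected compact
metrizable abelian group, with $h(Y)>-\infty$. Then, with the
convention $2^{-\infty}=0$,
$$h(X+Y)-h(Y)\geq2^{32h(X)-1}D(Y).$$
\end{theorem}

No ordering of $h(X)$ and $h(Y)$ is required, and the constant is
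larger than the one in~\eqref{eq:old3}; see Section~\ref{s:compare}.

Both theorems come from studying the total variation distance
$\tau_X(t)$ between the laws of $X$ and $X+t$. We show in
Section~\ref{s:translates} that
\begin{equation}\label{eq:key}
\big(1-2\tau_X(t)\big)\big(1-2\tau_Y(t)\big)\geq1-\sqrt{32\delta},
\qquad t\in G.
\end{equation}
If $\delta<1/32$, the continuous functions $\tau_X,\tau_Y$ therefore
never equal $1/2$, and on a connected group they stay below $1/2$. But
$\max_t\tau_X(t)$ is Dobrushin's coefficient for the channel
$y\mapsto X+y$, and this controls the contraction of relative entropy.

The ingredients have a history. The identity~\eqref{eq:mi} below is
also the starting point of~\cite{gmt,gksw}. Deducing near-invariance
under translation from a small entropy increment is familiar for random
walks~\cite{ek,bdky}, and \c{S}a\c{s}o\u{g}lu~\cite{sasoglu} used
distances between translates to get entropy jumps on groups of prime
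order. Obtaining a subgroup from a gap between small and large overlaps
is in the spirit of Freiman's argument recalled
in~\cite[Section~5]{gmt}, and of Fournier's work on Young's
inequality~\cite{fournier}. Continuity of overlaps is also how
connectedness enters some proofs of Kneser-type inequalities;
cf.~\cite{tao18}. Lemma~\ref{lem:dob} is classical. What we believe to
be new is~\eqref{eq:key} and its use in place of the sumset and Fourier
arguments.

\section{Lower bounds on the deficit}\label{s:translates}

\subsection{Preliminaries}

Integrals over $G$ are taken with respect to $\mu$, and
$\dTV(V,W):=\sup_A|\PP(V\in A)-\PP(W\in A)|$. We use two standard facts
about $\dTV$. The first is Pinsker's inequality,
$D(V\|W)\geq2\dTV(V,W)^2$. The second is that $V$ and $W$ can be
coupled so that $\PP(V=W)=1-\dTV(V,W)$.

If $X,Y$ are independent and $h(Y)>-\infty$, then translation
invariance of $h$ gives the usual expressions for mutual information,
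\begin{equation}\label{eq:mi}
h(X+Y)-h(Y)=I(X;X+Y)=\int D(x+Y\|X+Y)\,dP_X(x)\geq0,
\end{equation}
where $P_X$ is the law of $X$. When both entropies are finite, the
increments $h(X+Y)-h(Y)$ and $h(X+Y)-h(X)$ are thus nonnegative, and
they add up to $2\delta$.

For a random variable $X$ with density $f$, define
$$\tau_X(t):=\dTV(X+t,X)=\frac12\int|f(x-t)-f(x)|\,dx,\qquad t\in G.$$
Then $0\leq\tau_X\leq1$ and $\tau_X(0)=0$. Also
$\dTV(X+s,X+t)=\tau_X(s-t)$, so $\tau_X(s-t)\leq\tau_X(s)+\tau_X(t)$.
Finally, $\tau_X$ is continuous, because translation is continuous in
$L^1(G)$~\cite[Theorem~1.1.5]{rudin}.

The next lemma is a special case of the theorem that Dobrushin's
coefficient bounds the contraction of relative
entropy~\cite{cohen,dlm}; see also~\cite{raginsky}. We include the
standard proof.

\begin{lemma}[Dobrushin contraction]\label{lem:dob}
If $X,Y$ are independent with finite entropies, then
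$D(X+Y)\leq\|\tau_X\|_\infty D(Y)$.
\end{lemma}

\noindent{\sc Proof.}
Let $f,g$ be the densities of $X,Y$. Given $u\in L^1(G)$ with
$\int u\leq0$, put $A=\{f*u>0\}$, $k(y)=\PP(X+y\in A)$ and
$m=\inf k\geq0$. Since $0\leq k-m\leq\|\tau_X\|_\infty$,
\begin{equation}\label{eq:pos}
\int(f*u)_+=\int ku\leq\int(k-m)u\leq\|\tau_X\|_\infty\int u_+.
\end{equation}
For every $v\geq0$ we have
$v\log v-v+1=\int_0^1(\gamma-v)_+\frac{d\gamma}{\gamma}
+\int_1^\infty(v-\gamma)_+\frac{d\gamma}{\gamma}$, and so
$$D(Y)=\int_0^1\!\int_G(\gamma-g)_+\,d\mu\,\frac{d\gamma}{\gamma}
+\int_1^\infty\!\int_G(g-\gamma)_+\,d\mu\,\frac{d\gamma}{\gamma}.$$
The same formula with $f*g$ in place of $g$ gives $D(X+Y)$. Compare the
two using~\eqref{eq:pos}, with $u=\gamma-g$ for $\gamma\leq1$ and
$u=g-\gamma$ for $\gamma>1$.
\qed

\subsection{Proofs}

In this subsection $X,Y$ are independent with finite entropies, and
$\theta:=\sqrt{8\delta}$.

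\begin{lemma}\label{lem:coupling}
For every coupling $(X,X')$ of two copies of $X$,
$$\E\big[\tau_Y(X'-X)\big]\leq\sqrt{2[h(X+Y)-h(Y)]}.$$
\end{lemma}

\noindent{\sc Proof.}
Let $\varphi(x)=\dTV(x+Y,X+Y)$. The triangle inequality gives
$\tau_Y(x'-x)\leq\varphi(x)+\varphi(x')$, so the left-hand side is at
most $2\E[\varphi(X)]$. By~\eqref{eq:mi} and the inequalities of
Pinsker and Jensen,
$h(X+Y)-h(Y)\geq2\E[\varphi(X)^2]\geq2(\E[\varphi(X)])^2$.
\qed

\begin{proposition}[Gap between translates]\label{prop:gap}
Suppose $\delta<1/32$, that is, $\theta<1/2$. For each $t\in G$, the
numbers $\tau_X(t),\tau_Y(t)$ are either both at most $\theta$ or both
at least $1-\theta$. If $G$ is connected, they are both at most
$\theta$ for every $t$.
\end{proposition}

\noindent{\sc Proof.}
Choose a coupling with $\PP(X'=X+t)=1-\tau_X(t)$.
Lemma~\ref{lem:coupling} gives
$$\tau_Y(t)\big(1-\tau_X(t)\big)\leq\sqrt{2[h(X+Y)-h(Y)]}.$$
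Add to this the same bound with $X$ and $Y$ exchanged. The two entropy
increments sum to $2\delta$, so by Cauchy--Schwarz,
$$\tau_X(t)+\tau_Y(t)-2\tau_X(t)\tau_Y(t)\leq\sqrt{8\delta}=\theta.$$
Equivalently, $(1-2\tau_X(t))(1-2\tau_Y(t))\geq1-2\theta$, which
is~\eqref{eq:key}. Both factors lie in $[-1,1]$ and $1-2\theta>0$.
Hence they have the same sign, and each has absolute value at least
$1-2\theta$. This is the first claim. For the second, the sets
$\{\tau_X\leq\theta\}$ and $\{\tau_X\geq1-\theta\}$ are closed and
partition $G$, and the former contains $0$.
\qed

\medskip

\noindent{\sc Proof of Theorem~\ref{thm:main}.}
$(i)$ By Proposition~\ref{prop:gap}, $\tau_X,\tau_Y\leq\theta$ on all
of $G$. Lemma~\ref{lem:dob} then gives $D(X+Y)\leq\theta D(Y)$ and
$D(X+Y)\leq\theta D(X)$. Therefore
$$2\delta=D(X)+D(Y)-2D(X+Y)\geq(1-\theta)\big[D(X)+D(Y)\big],$$
which is~\eqref{eq:main}, as $\theta<1/2$.

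$(ii)$ Now $\theta<1/3$. Let $K=\{t:\tau_X(t)\leq\theta\}$, which
contains $0$. If $s,t\in K$, then $\tau_X(s-t)\leq2\theta<1-\theta$, so
$s-t\in K$ by Proposition~\ref{prop:gap}. Thus $K$ is a subgroup. If
$K=G$, then $\tau_X,\tau_Y\leq\theta$ everywhere, and~\eqref{eq:main}
follows as in~$(i)$.

Otherwise $K=\{0\}$, and $\tau_X(t),\tau_Y(t)\geq2/3$ for all $t\neq0$.
Let $Y'$ be an independent copy of $Y$. Lemma~\ref{lem:coupling}, with
$X$ and $Y$ exchanged, gives $\frac23\PP(Y'\neq Y)\leq2\sqrt\delta$. So
some $y_0\in G$ satisfies
$$\beta:=\PP(Y\neq y_0)\leq3\sqrt\delta<1/2.$$
Let $B$ be the indicator of $\{Y\neq y_0\}$. It is independent of $X$,
and on $\{B=0\}$ the sum $X+Y$ determines $X$. Hence
$$(1-\beta)H(X)\leq I(X;X+Y|B)\leq I(X;X+Y)+H(B)
\leq2\delta+H_2(\beta).$$
This yields $H(X)\leq4\delta+2H_2(3\sqrt\delta)$. The same bound holds
for $H(Y)$ by symmetry.
\qed

\section{Entropy jumps and random walks on connected groups}

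Theorem~\ref{thm:max} has the following consequence, which
sharpens~\cite[Corollary~3.1]{gksw}.

\begin{corollary}[Rates of convergence]
Let $X_1,\ldots,X_n$ be independent random variables on a connected
compact metrizable abelian group, with $h(X_1)>-\infty$. Then
$$D(X_1+\cdots+X_n)\leq D(X_1)\prod_{i=2}^n\big(1-2^{32h(X_i)-1}\big).$$
\end{corollary}

\noindent{\sc Proof.}
For $i=2,\ldots,n$, apply Theorem~\ref{thm:max} with $X=X_i$ and
$Y=X_1+\cdots+X_{i-1}$.
\qed

\medskip

To prove the theorem, we double the number of steps of a random walk
until Proposition~\ref{prop:gap} applies. We then return to a single
step by the submodularity argument of Kaimanovich and
Vershik~\cite{kv}. Bounding one-step entropy decay in terms of a mixing
time is an idea that also appears in~\cite{gjll}.

\medskip

\noindent{\sc Proof of Theorem~\ref{thm:max}.}
By~\eqref{eq:mi}, we may assume that $h(X)>-\infty$. Let
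$X_1,X_2,\ldots$ be independent copies of $X$, independent of $Y$, and
put $S_j=X_1+\cdots+X_j$, with $S_0=0$. Since entropy is at most $0$,
there is a least $k\geq0$ such that $h(S_{2^{k+1}})-h(S_{2^k})<1/32$,
and it satisfies $h(X)+k/32\leq h(S_{2^k})\leq0$. Thus
$n:=2^k\leq2^{-32h(X)}$.

Two independent copies of $S_n$ have deficit $h(S_{2n})-h(S_n)<1/32$,
so $\tau_{S_n}\leq1/2$ everywhere by Proposition~\ref{prop:gap}.
Lemma~\ref{lem:dob} now gives
$$h(Y+S_n)-h(Y)=D(Y)-D(Y+S_n)\geq\frac12D(Y).$$
On the other hand, by~\eqref{eq:mi} and data processing, for each
$j\geq1$,
\begin{align*}
h(Y+S_j)-h(Y+S_{j-1})&=I(X_j;X_j+Y+S_{j-1})\\
&\leq I(X_j;X_j+Y)=h(X+Y)-h(Y).
\end{align*}
Summing over $1\leq j\leq n$, we obtain
$$h(X+Y)-h(Y)\geq\frac{D(Y)}{2n}\geq2^{32h(X)-1}D(Y),$$
as claimed.
\qed

\subsection{Comparison of the constants}\label{s:compare}

It remains to check that Theorem~\ref{thm:max} implies~\eqref{eq:old3}.
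If $h(X)=-\infty$, both constants are read as zero. Otherwise, the
inequality $\sin^2u\geq u^2-u^4/3$ gives $0\leq1-\eta_s\leq\pi^2s^2/3$.
The constant in~\eqref{eq:old3} is therefore at most
$$\frac{(1-\eta_s)^2}{8}\leq\frac{\pi^4s^4}{72}
=\frac{\pi^4}{72e^{8}}\,e^{24h(X)}<2^{32h(X)-1},$$
where the last step uses $\pi^4/(72e^8)<1/2$, $32\log2<24$ and
$h(X)\leq0$.

\section*{Statement on the use of AI}
The arguments and text of this paper were produced by an AI model.

\end{document}
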